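# A coarse Helly theorem for CAT(0) spaces and the sharp finite rank property of the Weil–Petersson metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in a complete CAT(0) space of telescopic dimension $r$, any finite family of closed convex sets that meet $r+1$ at a time has a point within uniformly bounded distance of all its members. Consequently the Euclidean Jung inequality in dimension $r$ holds up to an additive constant. For the Weil–Petersson completion of Teichmüller space and for Yamada's Teichmüller–Coxeter complex, we deduce that the largest circumradius of a set of diameter at most $L\ge1$ exceeds $L\sqrt{r/(2r+2)}$ by an amount lying between two positive constants. Here $r$ is the maximal dimension of a flat.

## 1. Introduction

A *Hadamard space* is a complete CAT(0) space, not assumed locally compact. Convex sets are understood to be closed. Write $\operatorname{rad}F$ for the circumradius of a bounded set $F$, and put
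$$c_k=\sqrt{\frac{k}{2(k+1)}},\qquad J_X(L)=\sup\{\operatorname{rad}F: F\subset X,\ \operatorname{diam}F\le L\}.$$
Jung's theorem says that $J_{\mathbb R^k}(L)=c_kL$. Following Korevaar and Schoen [KS], $X$ is *FR with constant* $\varepsilon_0>0$ if $\operatorname{rad}F\le(1-\varepsilon_0)\operatorname{diam}F/\sqrt2$ for all bounded $F$ of sufficiently large diameter.

Let $S$ be a surface of genus $g$ with $p$ punctures, where $3g-3+p\ge1$. Let $\overline{\mathcal T}$ be the Weil–Petersson completion of its Teichmüller space. For closed $S$, let $\mathcal D$ be the Teichmüller–Coxeter complex of [Y]. Put
$$r(S)=\left\lfloor\frac{3g+p-2}{2}\right\rfloor .$$

### Previous results

Yamada [Y] proved for closed $S$ that $\mathcal D$ and $\overline{\mathcal T}$ are FR, with $J(L)\le c_{6g-6}L$.

A Hadamard space has *telescopic dimension* at most $r$ if every compact subset of every asymptotic cone has topological dimension at most $r$. Caprace and Lytchak [CL, Theorem 1.3] proved that, for $r\ge 1$, this is equivalent to
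$$J_X(L)\le c_rL+o(L)\qquad(L\to\infty).\tag{1}$$
By Behrstock and Minsky [BM], $\overline{\mathcal T}$ has telescopic dimension at most $r(S)$. It contains flats of that dimension [W]; see also [BF]. Together these results give $J_{\overline{\mathcal T}}(L)=c_{r(S)}L+o(L)$. This is the best previous estimate that I know. For $\mathcal D$, I know of no improvement on Yamada's bound.

The exact Helly theorem in Hadamard spaces is governed by the local dimension [K, I]. Helly's theorem with bounded error is known for Gromov hyperbolic spaces, which is the case $r=1$ ([CDV], [BrF, §6]).

In higher rank, related uniform estimates are known under additional hypotheses. They hold for simplices with quasi-isometrically embedded facets and for cycles of controlled density [KL, GL], and for minimal tetrahedra in rank two [DLPS]. See [IR] for slim simplices in convex projective geometry. The linear filling inequality at the rank holds when the asymptotic Nagata dimension is finite [P], but fails in general [S].

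### New results

A family of sets is *$k$-wise intersecting* if any $k$ or fewer of its members have a common point.

**Theorem A.** For a Hadamard space $X$ and an integer $r\ge1$, the following are equivalent.

**(a)** $X$ has telescopic dimension at most $r$.

**(b)** There are $s,\eta>0$ such that every set of at most $r+2$ points with diameter at most $s$ has circumradius at most $(c_{r+1}-\eta)s$.

**(c)** There is $\delta\ge0$ with the following property. For every $(r+1)$-wise intersecting family of convex sets, which is finite or consists of bounded sets, some point lies within $\delta$ of all members.

**(d)** There is $\delta\ge0$ such that $\operatorname{rad}F\le c_r\operatorname{diam}F+\delta$ for every bounded $F\subset X$.

Moreover, if (b) holds, one can take $\delta=\Lambda(r,\eta)\,s$ in (c) and (d), with $\Lambda$ independent of $X$.

Thus the error $o(L)$ in (1) is always $O(1)$. The constant in (c) does not depend on the number, size or shape of the sets. No properness, group action or covering hypothesis is needed.

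**Theorem B.** Let $X=\overline{\mathcal T}$, or let $S$ be closed and $X=\mathcal D$. Put $r=r(S)$.

1. $X$ has telescopic dimension $r$. It satisfies (c) above, and the number $r+1$ there cannot be lowered.
2. There are constants $0<c\le C$, depending only on $S$, such that
$$c_rL+c\ \le\ J_X(L)\ \le\ c_rL+C\qquad\text{for all }L\ge1 .$$
3. $X$ is FR with constant $\varepsilon_0>0$ if and only if $\varepsilon_0<1-\sqrt{r/(r+1)}$.

For $\overline{\mathcal T}$, the value of the telescopic dimension and the "if" part of 3 follow from the results quoted above. To my knowledge, the Helly property, both inequalities in 2, the failure of the endpoint in 3, and all the statements for $\mathcal D$ are new. The constants $\Lambda$ and $C$ come from limiting arguments and are not explicit.

## 2. Preliminaries

Let $N_t(C)$ be the closed $t$-neighbourhood of a nonempty convex set $C$. It is convex, and $d(x,N_t(C))=\max\{0,d(x,C)-t\}$. For a finite family $\mathcal F$ of nonempty convex sets, put
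$$\operatorname{gap}\mathcal F=\inf_x\max_{C\in\mathcal F}d(x,C).$$
A *flat $k$-ball* is an isometric copy of a closed ball of positive radius in $\mathbb R^k$. A *$k$-flat* is an isometric copy of $\mathbb R^k$.

We use four standard facts about Hadamard spaces.

**(H1)** [BH, II.2] The distance to a convex set $C$ is a convex function. The projection $\pi$ onto $C$ satisfies $d(x,z)^2\ge d(x,\pi x)^2+d(\pi x,z)^2$ for $z\in C$. In particular, gaps and circumradii of subsets of $C$ are the same in $C$ as in the ambient space. Bounded sets have unique circumcentres.

**(H2)** [LS, Theorem A] A set $F$ of at most $k+1$ points satisfies $\operatorname{rad}F\le c_k\operatorname{diam}F$. If equality holds and $\operatorname{diam}F>0$, then $F$ is the vertex set of an isometrically embedded regular Euclidean $k$-simplex.

**(H3)** [LS; CL, §3.1] A family of bounded convex sets has a common point if every finite subfamily has one.

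**(H4)** If $E$ and $A$ are convex and $d(\cdot,A)$ equals a constant $a>0$ on $E$, then $E\times[0,a]$ embeds isometrically, with $E\times\{0\}=E$.

To see (H4), note that each segment $[x,\pi_Ax]$ with $x\in E$ realizes $d(E,A)$. Two such segments therefore bound a quadrilateral whose four angles are at least $\pi/2$. It spans a flat rectangle by [BH, II.2.11].

### Ultralimits

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. All limits in $n$ are taken along $\omega$, and "a.e. $n$" means "for all $n$ in some set belonging to $\omega$".

Ultralimits of pointed Hadamard spaces are Hadamard. Convex sets at bounded distance from the base points converge to convex sets, and their distance functions converge.

We use the following *diagonal principle*. If for each integer $q$ a statement $P_q(n)$ holds for a.e. $n$, then there are $q_n\to\infty$ such that $P_{q_n}(n)$ holds for a.e. $n$. Indeed, take the largest $q\le n$ for which $P_q(n)$ holds.

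For a sequence of Hadamard spaces, let $\operatorname{rk}(X_n)$ be the supremum of those $k$ for which some limit $\lim(t_n^{-1}X_n,x_n)$ with $t_n\to\infty$ contains a flat $k$-ball. The next lemma is a version, for sequences of spaces, of Kleiner's passage from asymptotic cones to flats [K].

**Lemma 1.** If $\operatorname{rk}(X_n)\ge k\ge1$, then there are $o_n\in X_n$ such that the unscaled limit $\lim(X_n,o_n)$ contains a $k$-flat through its base point $o$.

*Proof.* For suitable $t_n\to\infty$ and $x_n$, the space $\lim(t_n^{-1}X_n,x_n)$ contains a regular Euclidean $k$-simplex of edge length $1$. Represent its vertices by sequences $p_n^0,\dots,p_n^k$. Let $o_n$ be the circumcentre of $\{p_n^0,\dots,p_n^k\}$.

By (H2), the sequence $(o_n)$ represents a point within $c_k$ of all the vertices. This point must be the centre of the simplex, so $d(o_n,p_n^i)/t_n\to c_k$.

In $\lim(X_n,o_n)$ the segments $[o_n,p_n^i]$ converge to unit speed rays $\gamma_i$ from $o$. By triangle comparison, $d(\gamma_i(t),\gamma_j(t))\le t/c_k$.

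No point $z=(z_n)$ is at distance less than $t$ from every $\gamma_i(t)$. Otherwise $d(z_n,p_n^i)<d(o_n,p_n^i)$ for all $i$ and a.e. $n$, contradicting the choice of $o_n$. So $\{\gamma_0(t),\dots,\gamma_k(t)\}$ has circumradius $t$ and circumcentre $o$.

By (H2), this set spans a regular Euclidean $k$-simplex centred at $o$. These simplices increase with $t$, and their union is a $k$-flat. ∎

## 3. A hollow simplex of convex sets surrounds a flat ball

The following proposition is the main step. The difficulty is that the sets may meet only at distances far greater than their gap, so their intersections can disappear in the limit at the scale of the gap.

**Proposition 2.** Let $m\ge1$ and $\rho_n\to\infty$. Let $C_n^0,\dots,C_n^m$ be $m$-wise intersecting convex subsets of Hadamard spaces $X_n$, with gap at least $\rho_n$. Then there are $t_n\to\infty$ and $z_n\in X_n$ such that:

**(i)** $t_n\le\rho_n$ and $d(z_n,C_n^i)\ge t_n$, for all $i$ and a.e. $n$;

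**(ii)** $\lim(t_n^{-1}X_n,z_n)$ contains a flat $m$-ball centred at the base point.

The proof is by induction on $m$. We construct a convex set $B$ and a configuration of $m$ convex sets in $B$, outside which the distance to one of the original sets is nearly constant. Condition (i) places the inductively obtained flat ball in that region. Then (H4) adds a dimension.

*Proof.* We usually omit the index $n$. Replacing all the sets by neighbourhoods of a common radius, we may assume that the gap is exactly $\rho$.

If $m=1$, take a segment from $C^0$ to $C^1$ and a point $z$ on it equidistant from the two sets. Both distances are at least $\rho$, so $t=\rho$ works.

Now let $m\ge2$, and assume the proposition for $m-1$.

**Step 1: linearization.** Put $f_i=d(\cdot,C^i)/\rho$ and $f=(f_0,\dots,f_m)$. With inequalities understood coordinatewise, let
$$U=\{u\in\mathbb R^{m+1}:\text{ for a.e. }n\text{ some }x\in X_n\text{ has }f(x)\le u\}.$$
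The set $U$ is convex and upward closed. It contains $(a,\dots,a)$ for $a>1$, but not for $a<1$. So it has nonempty interior, and $(1,\dots,1)\in\partial U$.

The boundary of $U$ is locally the graph of a convex function, so its points of differentiability are dense. Choose such a point $y$ with all $y_i>0$. Let $\lambda$ be the inner normal there, normalized so that $\lambda_i\ge0$ and $\sum\lambda_i=1$. Then
$$\lambda\cdot(u-y)\ge0\quad\text{for all }u\in\overline U,\tag{2}$$
$$\lambda\cdot v>0\ \Longrightarrow\ y+Tv\in U\ \text{ for all sufficiently small }T>0.\tag{3}$$
The vectors $y$ and $\lambda$ do not depend on $n$.

At least two of the $\lambda_i$ are positive. Indeed, take a point with all $f_j\le2$ and project it to $C^i$. The resulting point has $f_i=0$ and all $f_j\le4$. So $U$ contains a vector with $u_i=0<y_i$, and (2) rules out $\lambda_i=1$.

Renumber so that $\lambda_i>0$ exactly for $0\le i\le k$, where $1\le k\le m$. For constants $0<\varepsilon\le1/64$ and $T>0$, put $s=T\rho$ and
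$$g_0=\frac{\lambda_0(f_0-y_0)}T+1-\varepsilon,\qquad g_i=\frac{\lambda_i(f_i-y_i)}T\ \ (1\le i\le k),\qquad g_j=\frac{f_j-y_j}T\ \ (j>k).$$
These functions are convex and $(1/s)$-Lipschitz. Put
$$\Psi=g_0+\dots+g_k=1-\varepsilon+\lambda\cdot(f-y)/T .$$

Fix $\varepsilon$, and then fix $T\le\varepsilon$ sufficiently small. The following hold for a.e. $n$.

- **(P1)** If $g_i(x)\le3$ for all $i$, then $\Psi(x)>1-2\varepsilon$.
- **(P2)** For each $a\in\{1,\dots,k\}$ there is a point $w_a$ with $g_a(w_a)\le1$ and $g_i(w_a)\le0$ for all $i\ne a$.
- **(P3)** $g_i\le0$ on $C^i$ for all $i$, and $\varepsilon s\ge1$.

If (P1) failed at points $x_n$ for a.e. $n$, then $f(x_n)$ would be bounded. Its limit $u\in\overline U$ would satisfy $\lambda\cdot(u-y)\le-\varepsilon T$, contradicting (2).

For (P2), apply (3) with $v_0=-(1-\varepsilon)/\lambda_0$, $v_a=1/\lambda_a$ and all other coordinates zero. Here $\lambda\cdot v=\varepsilon>0$.

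Finally, (P3) holds when $T\le\lambda_0y_0$, since $\rho_n\to\infty$.

By the diagonal principle, we may now let $\varepsilon=\varepsilon_n\to0$ and $T=T_n\to0$ while keeping (P1)–(P3) for a.e. $n$.

**Step 2: a configuration with one set fewer.** Define the convex sets
$$B=\{g_0\le0,\ \ g_1+\dots+g_k\le1,\ \ g_i\le1\text{ for }1\le i\le k\},\qquad Q=B\cap\{\Psi\le1-2\varepsilon\}.$$
Each $w_a$ lies in $B$. By (P1),
$$\text{every }x\in Q\text{ has }g_j(x)>3\text{ for some }j>k.\tag{4}$$
Directly from the definitions,
$$-2\varepsilon<g_0\le0\quad\text{and}\quad g_i\ge-m\ \ (1\le i\le k)\qquad\text{on }B\setminus Q.\tag{5}$$

*Claim.* There are $(m-1)$-wise intersecting convex sets $\widetilde C^1,\dots,\widetilde C^m\subset B$ with gap at least $s/(80m)$, whose union contains $Q$ and every set $B\cap\{g_j\le0\}$ with $j>k$.

Suppose first that $k=m$. Then $Q=\emptyset$ by (4). Put $\widetilde C^i=B\cap\{g_i\le0\}$. The point $w_a$ lies in every $\widetilde C^i$ with $i\neq a$. On $B$ we have $\max_{i\ge1}g_i\ge(1-2\varepsilon)/m$, so the gap is at least $s/(2m)$.

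Now suppose that $k<m$. For $j>k$ choose $v_j\in\bigcap_{i\ne j}C^i$. By (P3), $g_i(v_j)\le0$ for all $i\ne j$. Hence $v_j\in Q$, and $Q$ is nonempty.

Put $\tau=1/(8m)$. For $1\le a\le k$, let
$$V_a=\{x\in B: g_i(x)\le\tau\text{ for all }i\in\{1,\dots,m\}\setminus\{a\}\},\qquad \ell_a=d(V_a,Q).$$
Since $w_a\in V_a$, the number $\ell_a$ is finite. By (4), $\ell_a\ge2s$.

Renumber $1,\dots,k$ so that $\ell:=\ell_1$ is the largest of the $\ell_a$ for a.e. $n$. For $2\le a\le k$ choose $u_a\in V_a$ with $d(u_a,Q)\le2\ell$. On $B$ define
$$h=\max\{g_1-1,-\tfrac12\},\qquad G_1=\frac{d(\cdot,Q)}{\ell}+4h,\qquad G_i=g_i+2\tau h\quad(2\le i\le m).$$
Then $-\frac12\le h\le0$, and each $G_i$ is convex and $(5/s)$-Lipschitz. Put $\widetilde C^i=\{x\in B:G_i(x)\le0\}$. Since $h\le0$, the containments in the claim hold.

Any $m-1$ of these sets have a common point:

- If $\widetilde C^1$ is omitted, use $w_1$.
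- If $\widetilde C^a$ with $2\le a\le k$ is omitted, use $u_a$. Here $g_1(u_a)\le\tau$, so $h(u_a)=-\frac12$. Hence $G_1(u_a)\le2-2=0$, and $G_i(u_a)\le\tau-\tau=0$ for $i\ne1,a$.
- If $\widetilde C^j$ with $j>k$ is omitted, use $v_j$.

To bound the gap, suppose that $x\in B$ satisfies $G_i(x)\le\tau/2$ for all $i\ge2$. Put $\beta=-h(x)\in[0,\frac12]$. Then
$$g_i(x)\le\tau/2+2\tau\beta<3\qquad(2\le i\le m).\tag{6}$$
By (4), $x\notin Q$. Since $g_0(x)\le0$, it follows that
$$\beta\le1-g_1(x)<2\varepsilon+\sum_{i=2}^kg_i(x)\le\frac1{32}+\frac1{16}+\frac\beta4 .$$
Thus $\beta<1/8$. Now (6) shows that $x\in V_1$. Therefore $d(x,Q)\ge\ell$, and $G_1(x)\ge1-4\beta>1/2$.

We have shown that $\max_iG_i>\tau/2$ everywhere on $B$. By the Lipschitz bound, the gap is at least $\tau s/10=s/(80m)$. This proves the claim.

**Step 3: adding a dimension.** Apply the induction hypothesis to the sets $\widetilde C_n^i$ in the rescaled spaces $(\varepsilon_ns_n)^{-1}B_n$. There their gap is at least $1/(80m\varepsilon_n)\to\infty$.

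Returning to the original metric, we obtain numbers $t_n$ and points $x_n\in B_n$ with
$$\frac{t_n}{\varepsilon_ns_n}\to\infty,\qquad t_n\le s_n,\qquad d(x_n,\widetilde C_n^i)\ge t_n .$$
We also obtain a flat $(m-1)$-ball $E$ centred at the base point $x$ of
$$\lim(t_n^{-1}B_n,x_n)\ \subset\ Z:=\lim(t_n^{-1}X_n,x_n).$$
By (P3), $t_n\to\infty$. Moreover $t_n/\rho_n\le T_n\to0$.

Shrink $E$ to have radius at most $1/2$. Since $Q\subset\bigcup_i\widetilde C^i$, every point of $E$ is then represented by points $e_n\in B_n\setminus Q_n$.

Put $b=y_0\rho-(1-\varepsilon)s/\lambda_0$, so that $g_0=\lambda_0\big(d(\cdot,C^0)-b\big)/s$. By (5),
$$|d(e_n,C_n^0)-b_n|\le2\varepsilon_ns_n/\lambda_0=o(t_n).$$
Since $b_n/\rho_n\to y_0>0$, we have $b_n>t_n$ for a.e. $n$. The convex sets $A_n=N_{b_n-t_n}(C_n^0)$ therefore satisfy $d(e_n,A_n)/t_n\to1$. So the distance to their limit in $Z$ equals $1$ at every point of $E$.

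By (H4), $Z$ contains $E\times[0,1]$. Let $(z_n)$ represent the point $(x,\frac12)$. Then (ii) holds.

It remains to check the distance bound in (i). The point $x_n$ lies outside all the $\widetilde C_n^i$. By (5) and the claim, $g_i(x_n)\ge-m$ for every $i\in\{0,\dots,m\}$. As $T_n\to0$, this gives $\lim f_i(x_n)\ge y_i>0$. Since $d(x_n,z_n)\le t_n=o(\rho_n)$, we conclude that $d(z_n,C_n^i)/t_n\to\infty$. ∎

## 4. Arbitrarily many sets

**Lemma 3.** Suppose that $\operatorname{rk}(X_n)\le r$, and let $\mathcal F_n$ be a finite $(r+1)$-wise intersecting family of convex sets in $X_n$. Let $\gamma_N(n)$ be the largest gap of a subfamily of $\mathcal F_n$ with at most $N$ members. Then $\lim_n\gamma_N(n)<\infty$ for each fixed $N$.

*Proof.* For $N\le r+1$ we have $\gamma_N=0$. For $N\ge r+2$ we use induction on $N$.

Take $N$ members realizing $\gamma_N$, allowing repetitions. Their $(\gamma_{N-1}+1)$-neighbourhoods are $(N-1)$-wise intersecting and have gap at least $\gamma_N-\gamma_{N-1}-1$. If this tended to infinity, Proposition 2 would give $\operatorname{rk}(X_n)\ge N-1>r$. ∎

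A second induction, on the rank, removes the dependence on $N$.

**Proposition 4.** Under the hypotheses of Lemma 3, $\lim\operatorname{gap}\mathcal F_n<\infty$.

*Proof.* If $r=0$, then $\lim\operatorname{diam}X_n<\infty$, because segments with lengths tending to infinity rescale to a flat $1$-ball. The conclusion follows.

Let $r\ge1$, and assume the proposition for $r-1$. Suppose that $\rho=\rho_n=\operatorname{gap}\mathcal F_n\to\infty$.

**Step 1: localization.** Choose a point $x_0\in X_n$, and put
$$\theta(M)=\max_{\mathcal G\subset\mathcal F,\ 1\le|\mathcal G|\le r+1}\ \ \inf_{d(x,x_0)\le M}\ \ \max_{C\in\mathcal G}d(x,C).$$
The function $\theta$ is $1$-Lipschitz, satisfies $\theta(0)\ge\rho$, and vanishes for large $M$. Choose $M$ with $\theta(M)=\rho/4$. Let $K$ be the closed $M$-ball about $x_0$, and let $\mathcal G$ be a subfamily attaining the maximum.

The sets $K\cap N_{\rho/3}(C)$, for $C\in\mathcal F$, are $(r+1)$-wise intersecting. Apply Lemma 3 to them. For each fixed $N$ and a.e. $n$, any $N$ of them have gap less than $\rho/6$. By (H1) this gap can be computed in $K$, so the sets $K\cap N_{\rho/2}(C)$ are $N$-wise intersecting.

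By the diagonal principle, there are integers $q_n\to\infty$ such that the sets $K\cap N_{\rho/2}(C)$ are $(rq_n+r+1)$-wise intersecting for a.e. $n$. Put
$$B=K\cap\bigcap_{C\in\mathcal G}N_{\rho/2}(C),\qquad \widehat C=B\cap N_{\rho/2}(C)\quad(C\in\mathcal F).$$
The sets $\widehat C$ are $rq_n$-wise intersecting, and
$$\rho/4\le\max_{C\in\mathcal G}d(x,C)\le\rho/2\qquad\text{for all }x\in B.\tag{7}$$

**Step 2: the rank drops.** We claim that $\operatorname{rk}(\rho_n^{-1}B_n)\le r-1$.

Otherwise Lemma 1 gives $o_n\in B_n$ and an $r$-flat $E$ through the base point of $\lim(\rho_n^{-1}B_n,o_n)$. By (7), we can choose $C_n\in\mathcal G_n$ with $d(o_n,C_n)\ge\rho_n/4$. Let $A$ be the limit of the $C_n$ in $\lim(\rho_n^{-1}X_n,o_n)$.

The convex function $d(\cdot,A)$ is at most $1/2$ on $E\cong\mathbb R^r$, so it is constant there. Its value is at least $1/4$. By (H4), $\lim(\rho_n^{-1}X_n,o_n)$ contains a flat $(r+1)$-ball. This contradicts $\operatorname{rk}(X_n)\le r$.

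**Step 3: conclusion.** The intersections of at most $q_n$ of the sets $\widehat C$ form a finite $r$-wise intersecting family in $B_n$. Apply the induction hypothesis in $\rho_n^{-1}B_n$. It gives a constant $R$ such that, for a.e. $n$, some point $p\in B$ lies within $R\rho$ of all these intersections.

We finish with a projection argument of the kind used for the dimension-free Helly theorem [ABMT]. Put $p_0=p$. For $0\le j<q_n$, choose $C_{j+1}\in\mathcal F$ with $d(p_j,C_{j+1})\ge\rho$. Let $p_{j+1}$ be the projection of $p$ onto $\widehat C_1\cap\dots\cap\widehat C_{j+1}$.

Then $d(p_j,p_{j+1})\ge\rho/2$, so (H1) gives
$$d(p,p_{j+1})^2\ge d(p,p_j)^2+\rho^2/4 .$$
Summing over $j$ yields $q_n/4\le R^2$. This contradicts $q_n\to\infty$. ∎

### Proof of Theorem A

**(a)⇒(b).** This follows from (1) for large $s$, because $c_r<c_{r+1}$.

**(b)⇒(c), with a uniform constant.** Fix $r$ and $\eta$, and rescale so that $s=1$. Suppose that there are spaces $X_n$ satisfying (b) with these parameters, and finite $(r+1)$-wise intersecting families of convex sets in $X_n$ with gaps at least $n$.

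By Proposition 4, $\operatorname{rk}(X_n)\ge r+1$. By Lemma 1, an unscaled limit of the $X_n$ contains an $(r+1)$-flat. In it, take a regular $(r+1)$-simplex of edge length $a<1$ with $c_{r+1}a>c_{r+1}-\eta$. For a.e. $n$, representatives of its vertices violate (b), a contradiction.

So there is $\Lambda=\Lambda(r,\eta)$ such that all these gaps are less than $\Lambda$. This proves (c) for finite families. For families of bounded sets, apply (H3) to their $\Lambda$-neighbourhoods.

**(c)⇒(d), with the same $\delta$.** Let $R$ be the supremum of the circumradii of subsets of $F$ with at most $r+1$ points. The closed $R$-balls about the points of $F$ are $(r+1)$-wise intersecting. By (c) and (H2),
$$\operatorname{rad}F\le R+\delta\le c_r\operatorname{diam}F+\delta .$$

**(d)⇒(a).** This follows from the criterion (1). ∎

## 5. The Weil–Petersson spaces

Let $r=r(S)$. We use the following facts about $\overline{\mathcal T}$; see [W] for proofs and original references.

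**(W1)** $\overline{\mathcal T}$ is a Hadamard space. It is the disjoint union of strata $\mathcal T_\sigma$ indexed by multicurves $\sigma$, including the empty one. Points of $\mathcal T_\sigma$ are surfaces with $|\sigma|$ nodes.

**(W2)** Each $\mathcal T_\sigma$ is isometrically embedded. It is the Riemannian product of the Teichmüller spaces of the components of $S\setminus\sigma$, and each factor of positive dimension has negative sectional curvature. Its closure is convex and is the product of the completions of the factors.

**(W3)** The mapping class group acts by stratum-permuting isometries, with compact quotient. Each $q\in\mathcal T_\sigma$ has a neighbourhood meeting only strata $\mathcal T_\tau$ with $\tau\subset\sigma$.

**(W4)** A stratum has at most $r$ factors of positive dimension. Some stratum has exactly $r$ such factors, each the Teichmüller space of a once-punctured torus or a four-punctured sphere.

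We also recall the construction of $\mathcal D$ from [Y]. Let $W$ be the right-angled Coxeter group with one generator for each curve, where disjoint curves commute. Let $W_\sigma$ be the subgroup generated by the curves of $\sigma$. Then $\mathcal D$ is $W\times\overline{\mathcal T}$ modulo the identifications
$$(w,y)\sim(w',y)\qquad\text{for }y\in\mathcal T_\sigma,\ w^{-1}w'\in W_\sigma,$$
with the gluing metric.

Yamada shows that $\mathcal D$ is a Hadamard space containing $\overline{\mathcal T}=[1,\overline{\mathcal T}]$ as a convex subset. The group $W$ acts isometrically by left multiplication, and a mapping class $\phi$ acts isometrically by $[w,y]\mapsto[\phi(w),\phi y]$. By the nodes of $[w,y]$ we mean those of $y$.

From now on, $X$ is $\overline{\mathcal T}$ or $\mathcal D$.

### The rank

**Lemma 5.** If an unscaled limit $\lim(X,o_n)$ contains a $k$-flat $E$, then $k\le r$.

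*Proof.* For $z\in E$, let $\nu(z)$ be the largest $j$ such that $z$ can be represented by a sequence of points having at least $j$ nodes. Choose $z\in E$ minimizing $\nu$.

By (W3) and the action of $W$, we can apply a sequence of isometries so that $z$ is represented by a constant sequence $q\in\mathcal T_\sigma\subset\overline{\mathcal T}$. These isometries preserve the number of nodes. Hence $\nu\ge\nu(z)\ge|\sigma|$ on $E$.

Choose $\eta>0$ so small that the $\eta$-ball about $q$ in $\overline{\mathcal T}$ meets only strata $\mathcal T_\tau$ with $\tau\subset\sigma$, and the closed $\eta$-ball about $q$ in the manifold $\mathcal T_\sigma$ is compact.

*Every point of $X$ that has at least $|\sigma|$ nodes and is at distance less than $\eta$ from $q$ lies in $\mathcal T_\sigma$.* For $X=\overline{\mathcal T}$ this is immediate.

For $X=\mathcal D$, join $q$ to the given point $[w,y]$ by a finite chain of segments of total length less than $\eta$, each in one copy of $\overline{\mathcal T}$. The projection of the chain to $\overline{\mathcal T}$ stays in the $\eta$-ball about $q$. So every change of copy is by an element of $W_\sigma$. Hence $w\in W_\sigma$ and $y\in\mathcal T_\tau$ for some $\tau\subset\sigma$. The node count forces $\tau=\sigma$, and then $[w,y]=[1,y]$.

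It follows that each $z'\in E$ with $d(z,z')<\eta$ is represented by a sequence in a compact subset of $\mathcal T_\sigma$. Taking limits of these sequences gives a distance-preserving embedding of a Euclidean $k$-ball in $\mathcal T_\sigma$.

We conclude as in Wolpert's description of flats [W]. The image is a flat totally geodesic submanifold, so all sectional curvatures of $\mathcal T_\sigma$ vanish on its tangent space $V$ at a point. The factors of $\mathcal T_\sigma$ are negatively curved, so the projection of $V$ to each factor has dimension at most one. By (W4), $k\le r$. ∎

### The lower bound

**Lemma 6.** $\overline{\mathcal T}$ contains an $r$-flat. Moreover, there is $c>0$ such that $J_{\overline{\mathcal T}}(L)\ge c_rL+c$ for all $L\ge1$.

*Proof.* Let $Y$ be the completion of one of the $r$ factors in (W4). It is a Riemannian surface together with countably many added points. Fix a point $o$ of the surface.

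A maximal Riemannian geodesic from $o$ either is an infinite ray or converges to an added point. Geodesics in $Y$ are unique, so all but countably many directions at $o$ give rays. Hence $Y$ contains a complete line. It also contains three unit speed rays $\gamma_1,\gamma_2,\gamma_3$ from $o$ at mutual angles $2\pi/3$.

Taking lines in the other $r-1$ factors, we find a convex subset $Y\times\mathbb R^{r-1}$ of $\overline{\mathcal T}$. In particular, there is an $r$-flat.

The angles between the rays are less than $\pi$. So there is $\kappa\in(0,2/5]$ with $d(\gamma_i(\frac12),\gamma_j(\frac12))\le1-\kappa$ for all $i,j$. Given $L\ge1$, put $a=(L+\kappa)/2$. By the triangle inequality,
$$d(\gamma_i(a),\gamma_j(a))\le2a-\kappa=L .$$
Every direction at $o$ makes an angle at least $\pi/2$ with one of the rays. By comparison,
$$\max_id(x,\gamma_i(a))\ge a\qquad\text{for all }x\in Y.\tag{8}$$

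If $r\ge2$, choose $u_2,\dots,u_r\in\mathbb R^{r-1}$ at mutual distances $L$. They span an affine hyperplane and have circumradius less than $L/\sqrt2$. Since $a^2<L^2/2$, there is a point $u\in\mathbb R^{r-1}$ at distance $\sqrt{L^2-a^2}$ from all of them. If $r=1$, put $u=0$. The set
$$F=\{(\gamma_i(a),u):i=1,2,3\}\cup\{(o,u_j):2\le j\le r\}$$
has diameter at most $L$.

Compare $F$ with the following points of $\mathbb R\times\mathbb R^{r-1}$:
$$e_0=(-a,u),\qquad e_1=(a,u),\qquad e_j=(0,u_j)\quad(2\le j\le r).$$
Their mutual distances are all $L$, except that $|e_0-e_1|=L+\kappa$.

Let $(x,v)\in Y\times\mathbb R^{r-1}$ be the circumcentre of $F$. By (8), $\operatorname{rad}F\ge|(0,v)-e_i|$ for every $i$. The mean squared distance to the $e_i$ is smallest at their barycentre, so
$$(\operatorname{rad}F)^2\ \ge\ \frac1{(r+1)^2}\sum_{i<j}|e_i-e_j|^2\ =\ c_r^2L^2+\frac{2\kappa L+\kappa^2}{(r+1)^2}\ \ge\ \Big(c_rL+\frac{\kappa}{(r+1)^2}\Big)^2 .$$
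Take $c=\kappa/(r+1)^2$. ∎

### Proof of Theorem B

By Lemmas 1 and 5, the constant sequence $X_n=X$ has rank at most $r$. By Proposition 4, the gaps of finite $(r+1)$-wise intersecting families of convex sets in $X$ are uniformly bounded. Together with (H3), this gives condition (c) of Theorem A, and hence conditions (a) and (d).

By Lemma 6, $X$ contains an $r$-flat, so its telescopic dimension is exactly $r$. The facets of a large regular simplex in this flat are $r$-wise intersecting and have arbitrarily large gap. So $r+1$ cannot be lowered. This proves part 1.

The upper bound in part 2 is condition (d). The lower bound is Lemma 6, which also applies to $\mathcal D$ by (H1), because $\overline{\mathcal T}$ is convex in $\mathcal D$.

For part 3, note that $\varepsilon_0<1-\sqrt{r/(r+1)}$ is equivalent to $(1-\varepsilon_0)/\sqrt2>c_r$. In that case the upper bound gives the FR inequality for all sufficiently large diameters. Otherwise the sets constructed in Lemma 6 violate it, and their diameters tend to infinity with $L$. ∎

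## References

[ABMT] K. Adiprasito, I. Bárány, N. Mustafa, T. Terpai, *Theorems of Carathéodory, Helly, and Tverberg without dimension*, Discrete Comput. Geom. 64 (2020).

[BM] J. Behrstock, Y. Minsky, *Dimension and rank for mapping class groups*, Ann. of Math. 167 (2008).

[BrF] E. Breuillard, K. Fujiwara, *On the joint spectral radius for isometries of non-positively curved spaces and uniform growth*, arXiv:1804.00748.

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BF] J. Brock, B. Farb, *Curvature and rank of Teichmüller space*, Amer. J. Math. 128 (2006).

[CL] P.-E. Caprace, A. Lytchak, *At infinity of finite-dimensional CAT(0) spaces*, Math. Ann. 346 (2010); arXiv:0810.2895.

[CDV] V. Chepoi, F. Dragan, Y. Vaxès, *Core congestion is inherent in hyperbolic networks*, Proc. SODA 2017.

[DLPS] C. Druţu, U. Lang, P. Papasoglu, S. Stadler, *Minimal tetrahedra and an isoperimetric gap theorem in non-positive curvature*, arXiv:2502.03389.

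[GL] T. Goldhirsch, U. Lang, *Characterizations of higher rank hyperbolicity*, arXiv:2112.15565.

[IR] M. Islam, G. Rago, *Coarse higher medians, symmetric spaces, and convex projective geometry*, arXiv:2607.05036.

[I] S. Ivanov, *On Helly's theorem in geodesic spaces*, arXiv:1401.6654.

[K] B. Kleiner, *The local structure of length spaces with curvature bounded above*, Math. Z. 231 (1999).

[KL] B. Kleiner, U. Lang, *Higher rank hyperbolicity*, Invent. Math. 221 (2020).

[KS] N. Korevaar, R. Schoen, *Global existence theorems for harmonic maps to non-locally compact spaces*, Comm. Anal. Geom. 5 (1997).

[LS] U. Lang, V. Schroeder, *Jung's theorem for Alexandrov spaces of curvature bounded above*, Ann. Global Anal. Geom. 15 (1997).

[P] J. Peteranderl, *Linear isoperimetric filling inequalities in Hadamard spaces at and above the asymptotic rank*, arXiv:2608.26059.

[S] S. Stadler, *CAT(0) spaces without linear filling at the asymptotic rank*, arXiv:2609.33633.

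[W] S. Wolpert, *Geometry of the Weil–Petersson completion of Teichmüller space*, Surveys in Differential Geometry VIII (2003); arXiv:math/0502528.

[Y] S. Yamada, *Weil–Petersson geometry of Teichmüller–Coxeter complex and its finite rank property*, arXiv:0805.2762.
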